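\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\large\bf Multiple list colouring of $3$-choice critical graphs,\\ two colours at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal graphs that are not $2$-choosable are known as $3$-choice critical graphs. Meng, Puleo and Zhu determined which of them are $(4,2)$-choosable, and Xu and Zhu proved that those graphs are $(4m,2m)$-choosable for every positive integer $m$. The proof of Xu and Zhu combines an inequality for sums of binomial coefficients with a long induction. This paper gives a short, self-contained proof of their theorem. One side of the bipartition is coloured in $m$ rounds, two colours at a time, so that no vertex of the other side loses more than two colours in a round. That a round is always possible comes down to an elementary fact about vectors in $\{-1,0,1\}^3$.
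\end{abstract}

\section{Introduction}

Let $a$ and $b$ be positive integers. If every vertex $x$ of a graph $G$ has a list $L(x)$ of $a$ colours, then $L$ is an \emph{$a$-list assignment}. An \emph{$(L,b)$-colouring} selects a $b$-subset of each list so that adjacent vertices get disjoint sets. The graph is \emph{$(a,b)$-choosable} if such a selection exists for all $a$-list assignments, and \emph{$a$-choosable} is short for $(a,1)$-choosable. List colouring goes back to Vizing \cite{Vizing} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}, who described the $2$-choosable graphs.

The minimal graphs, under taking subgraphs, that are not $2$-choosable are called \emph{$3$-choice critical}. Voigt listed them. Here $\Theta_{k_1,\ldots,k_q}$ is formed by joining two vertices $u,v$ by $q$ internally disjoint paths with $k_1,\ldots,k_q$ edges.

\begin{theorem}[\cite{Voigt}]
The $3$-choice critical graphs are the odd cycles and the following bipartite graphs:
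\begin{enumerate}
\item two even cycles that share exactly one vertex, or are disjoint and joined by a path;
\item $\Theta_{r,s,t}$, where $r\le s\le t$ are all even or all odd and $s>2$;
\item $\Theta_{2,2,2,2p}$, where $p\ge1$.
\end{enumerate}
\end{theorem}

Voigt conjectured that all the bipartite graphs in this list are $(4m,2m)$-choosable for every $m$. For $\Theta_{2,2,2,2}$ this is a result of Tuza and Voigt \cite{TV1}. Meng, Puleo and Zhu \cite{MPZ} settled the case $m=1$: the conjecture fails when $r\ge3$ in the second item or $p\ge2$ in the third, and holds otherwise. Cranston \cite{Cranston} went on to find all $(4,2)$-choosable graphs.

Passing from $m=1$ to general $m$ is not automatic. Although $2$-choosable graphs are $(2m,m)$-choosable \cite{TV2}, an $(a,b)$-choosable graph need not be $(am,bm)$-choosable, as Dvo\v{r}\'ak, Hu and Sereni \cite{DHS} showed; see \cite{GX,HL} for recent examples with $(a,b)=(3,1)$. Xu and Zhu established the remaining cases of Voigt's conjecture.

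\begin{theorem}[\cite{XZ}]\label{main}
Let $G$ be one of the following graphs:
\begin{enumerate}
\item two even cycles that share exactly one vertex, or are disjoint and joined by a path;
\item $\Theta_{r,s,t}$, where $r\le2$, $s,t>2$, and $r,s,t$ are all even or all odd.
\end{enumerate}
Then $G$ is $(4m,2m)$-choosable for every positive integer $m$.
\end{theorem}

The only earlier proof we know of is the one in \cite{XZ}. Starting from three lemmas on paths taken from \cite{MPZ}, it bounds the number of precolourings that fail to extend by means of an inequality for sums of products of binomial coefficients. It then treats the theta graphs by an induction on a statement with five hypotheses, through eight claims. The same method was later used to show that all bipartite $3$-choice critical graphs have strong fractional choice number $2$ \cite{XZ2}.

This paper proves Theorem~\ref{main} without counting precolourings and without relying on any earlier result, not even the case $m=1$. Several ideas are borrowed. The damage function, the coupling of $L(u)$ with $L(v)$, and the treatment of one cyclic configuration at the end of Section~\ref{theta} are adapted from \cite{MPZ}. Setting aside a few colours of small damage is one of the reductions in \cite{XZ}, and Lemma~\ref{merge} is standard. What is new is that we shrink \emph{all} lists by two in each round. The original problem then recurs with shorter lists, and we never have to choose more than two colours for a vertex at once.

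\section{Proof of Theorem \ref{main}}

The main case is $G=\Theta_{2,2p,2q}$, and the other graphs will be reduced to it. Suppose the vertices of an independent set have been given sets of colours. We say that another vertex $x$ \emph{loses} those colours of $L(x)$ that have been given to its neighbours. Our aim is to give two colours to each vertex on one side of $G$ so that each vertex on the other side loses at most two. We first examine a single path.

\begin{definition}
Let $L$ be an $\ell$-list assignment of a path $x_0x_1\ldots x_n$. For each $i<n$, fix a bijection $L(x_i)\to L(x_{i+1})$ that is the identity on $L(x_i)\cap L(x_{i+1})$. Following these bijections from a colour $\sigma_0\in L(x_0)$ gives a sequence $\sigma=(\sigma_0,\ldots,\sigma_n)$, called a \emph{strand}.
\end{definition}

Matchings between adjacent lists are familiar from correspondence colouring \cite{DP}. There are $\ell$ strands, and each colour of $L(x_i)$ equals $\sigma_i$ for exactly one strand $\sigma$. Since the bijections fix common colours,
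\begin{equation}\label{strand}
\text{if } |i-j|=1 \text{ and } \sigma_j\in L(x_i), \text{ then } \sigma_j=\sigma_i.
\end{equation}

\begin{definition}
A \emph{damage function of weight $\ell$} is a function of two colour sets $S,T$ of the form
\[
d(S,T)=|X\cap S|+|Y\cap T|+|Z\cap(S\cup T)|,
\]
where $X,Y,Z$ are colour sets with $Z\cap(X\cup Y)=\emptyset$ and $|X|+|Y|+|Z|=\ell$.
\end{definition}

We omit the braces around single colours. A damage function is monotone in both arguments and never exceeds its weight. Each of $d(c,\emptyset)$ and $d(\emptyset,c)$ is $0$ or $1$, and
\begin{equation}\label{add}
d(S\cup S',T\cup T')\le d(S,T)+d(S',T'),
\end{equation}
with equality when $S\cup T$ is disjoint from $S'\cup T'$.

\begin{lemma}\label{path}
Let $L$ be an $\ell$-list assignment of a path $x_0x_1\ldots x_n$, where $n\ge2$ is even. There is a damage function $d$ of weight $\ell$ with the following property. If $S\subseteq L(x_0)$ and $T\subseteq L(x_n)$ are $2$-sets with $d(S,T)\le2$, then each of $x_0,x_2,\ldots,x_n$ can be given two colours from its list so that $x_0$ gets $S$, $x_n$ gets $T$, and each of $x_1,x_3,\ldots,x_{n-1}$ loses at most two colours.
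\end{lemma}

\begin{proof}
Each strand $\sigma$ contributes one colour to one of the sets $X,Y,Z$. If $\sigma$ is constant, put its colour into $Z$. Otherwise, by (\ref{strand}), we can fix an odd index $j=j(\sigma)$ such that $\sigma_{j+1}\notin L(x_j)$ or $\sigma_{j-1}\notin L(x_j)$. If $\sigma_{j+1}\notin L(x_j)$, put $\sigma_0$ into $X$; if not, put $\sigma_n$ into $Y$. Distinct strands differ in every position, so these sets define a damage function $d$ of weight $\ell$.

Call a strand \emph{hit} if it contributed a colour of $S$ to $X$, a colour of $T$ to $Y$, or a colour of $S\cup T$ to $Z$. Exactly $d(S,T)\le2$ strands are hit. Let $\mathcal S$ consist of the two strands that start in $S$, and $\mathcal T$ of the two that end in $T$. All strands in $\mathcal S\cap\mathcal T$ are hit, so at most half of those in the symmetric difference are. We can therefore match $\mathcal S$ with $\mathcal T$ in two pairs $(\sigma,\tau)$, with no strand in both pairs, so that in each pair either $\sigma=\tau$ or one of $\sigma,\tau$ is not hit. For each pair choose an odd index $j$ as follows.
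\begin{itemize}
\item If $\sigma=\tau$, let $j=1$.
\item If $\sigma$ is not hit, then it contributed to $Y$, because it starts in $S$. Let $j=j(\sigma)$, so that $\sigma_{j-1}\notin L(x_j)$.
\item Otherwise $\tau$ is not hit, and it contributed to $X$, because it ends in $T$. Let $j=j(\tau)$, so that $\tau_{j+1}\notin L(x_j)$.
\end{itemize}
For even $i$, give $x_i$ the colour $\sigma_i$ if $i<j$ and the colour $\tau_i$ if $i>j$. This makes each vertex of odd index lose at most one colour: by (\ref{strand}) if its two neighbours use the same strand, and by the choice of $j$ if they do not. The two pairs have no common strand, so together they give two distinct colours to each vertex of even index, with $S$ at $x_0$ and $T$ at $x_n$.
\end{proof}

To handle three paths together we use the next lemma, whose proof is in Section~\ref{last}. Vectors are compared coordinatewise.

\begin{lemma}\label{vectors}
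Let $\ell\ge2$ be even, and let $f_1,\ldots,f_\ell\in\{-1,0,1\}^3$ satisfy $f_1+\cdots+f_\ell\le0$. Then either $f_j+f_k\le0$ for some $j\ne k$, or, after possibly exchanging the last two coordinates, the vectors $(1,0,-1)$, $(0,-1,1)$ and $(-1,1,0)$ all occur among $f_1,\ldots,f_\ell$.
\end{lemma}

\subsection{Proof of Theorem \ref{main} for $\Theta_{2,2p,2q}$}\label{theta}

Let $G=\Theta_{2,2p,2q}$ with $p,q\ge2$, and let $(A,B)$ be its bipartition, where $u,v\in A$.

\begin{theorem}\label{round}
Let $\ell\ge2$ be even and let $L$ be an $\ell$-list assignment of $G$. Then each vertex of $A$ can be given two colours from its list so that each vertex of $B$ loses at most two colours.
\end{theorem}

This implies that $G$ is $(4m,2m)$-choosable. Start with lists of size $4m$ and perform the following round $m$ times. Apply Theorem~\ref{round} to the current lists. Each vertex of $A$ keeps the two colours it is given, and these are deleted from its list. From the list of each vertex of $B$ delete exactly two colours, including all those it loses. The lists again have a common even size, so the next round is possible. At the end, each vertex of $A$ has received $2m$ distinct colours. Each vertex of $B$ has $2m$ colours left in its list, none of them used on a neighbour, and we colour it with these.

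\begin{proof}[Proof of Theorem \ref{round}]
Let $P^0=uwv$, $P^1$ and $P^2$ be the three paths from $u$ to $v$. Let $d_1,d_2$ be the damage functions that Lemma~\ref{path} provides for $P^1,P^2$, and put
\[
d_0(S,T)=|L(w)\cap(S\cup T)|.
\]
This is also a damage function of weight $\ell$, and it counts the colours that $w$ loses when $u$ gets $S$ and $v$ gets $T$. So it is enough to find $2$-sets $S\subseteq L(u)$ and $T\subseteq L(v)$ with $d_i(S,T)\le2$ for $i=0,1,2$.

Write $L(u)=\{c_1,\ldots,c_\ell\}$ and $L(v)=\{c'_1,\ldots,c'_\ell\}$, giving each common colour the same index in both lists. Define
\[
f_j=\bigl(d_0(c_j,c'_j)-1,\ d_1(c_j,c'_j)-1,\ d_2(c_j,c'_j)-1\bigr)\in\{-1,0,1\}^3 .
\]
The sets $\{c_j,c'_j\}$ are pairwise disjoint, so $\sum_j d_i(c_j,c'_j)=d_i(L(u),L(v))\le\ell$ for each $i$. Hence $\sum_j f_j\le0$, and Lemma~\ref{vectors} applies.

If $f_j+f_k\le0$ for some $j\ne k$, take $S=\{c_j,c_k\}$ and $T=\{c'_j,c'_k\}$. Otherwise, after renumbering and possibly exchanging $P^1$ with $P^2$, we have the following damages.
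\[
\begin{array}{c|ccc}
 & d_0 & d_1 & d_2\\ \hline
(c_1,c'_1) & 2&1&0\\
(c_2,c'_2) & 1&0&2\\
(c_3,c'_3) & 0&2&1
\end{array}
\]
As $|L(w)\cap\{c_1,c'_1\}|=2$, we have $c_1\ne c'_1$. Therefore $d_1(c_1,\emptyset)+d_1(\emptyset,c'_1)=1$, and by the symmetry between $u$ and $v$ we may assume that $d_1(c_1,\emptyset)=0$. Take $S=\{c_1,c_3\}$ and $T=\{c'_2,c'_3\}$. By (\ref{add}),
\[
d_i(S,T)\le d_i(c_1,\emptyset)+d_i(\emptyset,c'_2)+d_i(c_3,c'_3).
\]
For $i=0,1,2$, the right side is at most $1+1+0$, $0+0+2$ and $0+1+1$, respectively.
\end{proof}

\subsection{Proof of Theorem \ref{main} for the other graphs}

To \emph{contract at} a vertex $x$ of a bipartite graph is to delete $x$ and identify all its neighbours. The following lemma originates in \cite{ERT,Voigt} and appears in this form in \cite{MPZ}.

\begin{lemma}\label{merge}
If a bipartite graph $H$ is $(4m,2m)$-choosable, then so is the graph $H'$ obtained by contracting at a vertex $x$.
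\end{lemma}

\begin{proof}
Take a $4m$-list assignment of $H'$, and let $W$ be the list of the new vertex. In $H$, give the list $W$ to $x$ and to all its neighbours, and keep the other lists. In a colouring of $H$ with $2m$ colours per vertex, all neighbours of $x$ get the same set, namely the half of $W$ not used on $x$. This yields a colouring of $H'$.
\end{proof}

Contracting $\Theta_{2,2p,2q}$ at $v$ gives $\Theta_{1,2p-1,2q-1}$. Contracting it at $w$ gives cycles of lengths $2p$ and $2q$ sharing one vertex. So all these graphs are $(4m,2m)$-choosable.

Finally, let $G$ consist of disjoint even cycles $E,F$ and a path $Q=x_0\ldots x_n$ from $x_0\in V(E)$ to $x_n\in V(F)$. If we lengthen $Q$ by one and $F$ by two, then contracting at their common vertex gives back $G$. By Lemma~\ref{merge}, we may thus assume that $n$ is even.

Let $L$ be a $4m$-list assignment of $G$, and fix the strands of $Q$. Rename the colours in the lists on $F$, injectively, so that $\sigma_n$ becomes $\sigma_0$ for each strand $\sigma$. Now $x_0$ and $x_n$ have the same list. Delete the edges and inner vertices of $Q$ and identify $x_0$ with $x_n$. We get two even cycles sharing one vertex, which we know how to colour. Undoing the renaming gives $(L,2m)$-colourings of $E$ and $F$ in which $x_0$ and $x_n$ take their colours from the same $2m$ strands. Use these strands on $x_i$ for even $i$, and the other $2m$ strands for odd $i$. By (\ref{strand}), distinct strands never put the same colour on adjacent vertices. So we have an $(L,2m)$-colouring of $G$, and Theorem~\ref{main} follows.\qed

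\section{Proof of Lemma \ref{vectors}}\label{last}

Suppose that $f_j+f_k\le0$ holds for no $j\ne k$. We claim that the entries of each $f_j$ have a non-negative sum. If not, then after renumbering and permuting coordinates we are in one of two cases.

\medskip\noindent
{\bf Case 1.} $f_1=(-1,-1,z)$.

Some $f_k$ with $k\ne1$ has third entry at most $-z$. This is trivial if $z=-1$, and for $z\in\{0,1\}$ it holds because the third entries of $f_2,\ldots,f_\ell$ add up to at most $-z$. Then $f_1+f_k\le0$, a contradiction.

\medskip\noindent
{\bf Case 2.} $f_1=(-1,0,0)$.

For $k\ne1$, let $y_k,z_k$ be the last two entries of $f_k$. Since $f_1+f_k\not\le0$, one of them is $1$, so $y_k+z_k\ge0$. But $\sum_{k\ne1}y_k\le0$ and $\sum_{k\ne1}z_k\le0$. Hence both sums are $0$, and $(y_k,z_k)=\pm(1,-1)$ for all $k\ne1$. This is impossible, because an odd number of terms $\pm1$ cannot add up to $0$.

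\medskip
This proves the claim. As $\sum_j f_j\le0$, it follows that the entries of each $f_j$ add up to $0$ and that $\sum_j f_j=0$. So each non-zero $f_j$ is a difference $e_a-e_b$ of two standard unit vectors, and we regard it as an arc from $a$ to $b$ in a digraph on the three coordinates. Since $f_1+f_2\ne0$, there is at least one arc. Since $\sum_j f_j=0$, each vertex has equal in-degree and out-degree. Thus there is a directed cycle. A cycle of length two would give two vectors with sum $0$, so the cycle is a triangle. The two orientations of a triangle give the three vectors in the statement and their images under exchanging the last two coordinates.\qed

\end{document}
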